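\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Outer automorphism groups of pro-$p$-groups]{The outer automorphism groups of finitely generated pro-$p$-groups}
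\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The outer automorphism group of a finitely generated pro-$p$-group is a countably based profinite group with an open pro-$p$-subgroup. We prove, for every prime $p$, that there are no other restrictions: every such group is the outer automorphism group of a finitely generated pro-$p$-group with trivial center and of cohomological dimension $2$. In particular, there are two-generator pro-$p$-groups all of whose automorphisms are inner, in contrast to Gasch\"utz's theorem on finite $p$-groups. Every countably based pro-$p$-group embeds in one of them.
\end{abstract}

\maketitle

\section{Statement of results}

This paper concerns the \emph{realization problem} for outer automorphism groups: given a class of groups, which groups are of the form $\Out(G)$ with $G$ in that class? Every group is the outer automorphism group of some group (T.~Matumoto \cite{Ma}), and even of a locally finite $p$-group (G.~Braun and R.~G\"obel \cite{BG}). Every countable group occurs for a finitely generated $G$ (I.~Bumagin and D.~Wise \cite{BW}), and every finite group occurs for a finite $G$ (Y.~Cornulier, see \cite{Sa}).

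We solve the problem for finitely generated pro-$p$-groups. For such a group $G$, the group $\Aut(G)$ is profinite, countably based and virtually pro-$p$, cf.\ \cite{DDMS}, Ch.~5. Hence the same holds for $\Out(G)$. For finite $G$ there is a further restriction:

\medskip
\noindent\textbf{Gasch\"utz's theorem} (\cite{Gas})\textbf{.} \emph{If $G$ is a finite $p$-group of order greater than $p$, then $p$ divides the order of $\Out(G)$.}
\medskip

\noindent The closest realization result is due to R.~M.~Bryant and L.~G.~Kov\'acs \cite{BK}: for $d\ge 2$, every subgroup of $\mathrm{GL}_d(\F_p)$ is the group induced by $\Aut(G)$ on the Frattini quotient of some finite $p$-group $G$. This gives no control over the automorphisms which are trivial on the Frattini quotient. For infinite pro-$p$-groups, the results known to us concern particular families. For instance, the Nottingham group over $\F_p$, $p\ge5$, has outer automorphism group of order $p-1$ (B.~Klopsch \cite{Kl}), and certain uniform pro-$p$-groups have finite outer automorphism group (cf.\ \cite{GJ} and \cite{Cu}, Prop.~4.5).

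Our main result is that the necessary conditions above are sufficient. The prime $p$ is arbitrary.

\begin{theono}[Cor.~\ref{realization}]
A profinite group $Q$ is isomorphic to $\Out(G)$ for some finitely generated pro-$p$-group $G$ if and only if $Q$ is countably based and virtually pro-$p$. In this case $G$ can be chosen such that
\[
Z(G)=1,\qquad \cd G=2,\qquad \Aut(G)\cong G\rtimes Q.
\]
If $Q$ is a pro-$p$-group, then $G$ can moreover be chosen to have two generators.
\end{theono}

A group is called \emph{complete} if its center and its outer automorphism group are trivial. The case $Q=1$ shows that non-trivial complete pro-$p$-groups exist. In fact we obtain a pro-$p$ analog of the theorem of C.~F.~Miller and P.~Schupp \cite{MS} on embeddings in complete groups. It refines the pro-$p$ case of the embedding theorem of A.~Lubotzky and J.~S.~Wilson \cite{LW}.

\begin{theono}[Cor.~\ref{embedding}]
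Every countably based pro-$p$-group $K$ is a closed subgroup of a complete two-generator pro-$p$-group $G$ with $\cd G=\max(2,\cd K)$.
\end{theono}

Both statements are special cases of Theorem \ref{main}. Our construction uses infinitely many relators, and we do not decide which groups occur for finitely presented $G$.

As in \cite{BW}, we first make $Q$ act on a finitely generated group by relations of the type introduced by E.~Rips \cite{Ri}. The place of small cancellation theory is taken by D.~Anick's combinatorially free sets of monomials \cite{An} and by a relative form of J.~Labute's theory of mild pro-$p$-groups \cite{La}. Here we use the technique of weighting the generators so that a chosen commutator becomes the initial form of a relator, cf.\ \cite{La} and \cite{Ga}. The unwanted automorphisms are then removed by imposing deep relators which they fail to preserve, a principle that also underlies \cite{BK}. The essential step is to find such relators. We show that an automorphism which respects finitely many explicit \emph{test relators} is close to a conjugation. This is a finitary counterpart of the fact that normal automorphisms of non-abelian free pro-$p$-groups are inner \cite{JR}, and its proof ends with a fixed point argument due to D.~B.~Coleman \cite{Co}.

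Section 2 introduces a filtered algebra in which all computations take place. In section 3 we find bases for its quotients by suitable relators and derive the cohomological consequences. Section 4 contains the pro-$p$ version of the Rips construction, and section 5 the test relators. The main results are proven in section 6.

\section{A weighted filtration on a free product}

Homomorphisms of profinite groups and rings are continuous, and generation is meant topologically. For a finitely generated pro-$p$-group $G$, let $I_G$ be the augmentation ideal of $\F_p[[G]]$ and let
\[
G_{(j)}=\{g\in G\mid g-1\in I_G^j\},\qquad j\ge1,
\]
be the \emph{Zassenhaus filtration}. The $G_{(j)}$ are open characteristic subgroups with trivial intersection, and $G_{(2)}$ is the Frattini subgroup $\Phi(G)$. We have $[G_{(i)},G_{(j)}]\subseteq G_{(i+j)}$ and $G_{(j)}^p\subseteq G_{(pj)}$, and a surjection $G\to G'$ maps $G_{(j)}$ onto $G'_{(j)}$, cf.\ \cite{DDMS}, Ch.~11 and 12. We write $[g,h]=ghg^{-1}h^{-1}$.

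Until the end of the proof of \ref{main} we fix
\begin{itemize}
\item a countably based profinite group $S$,
\item an open normal pro-$p$-subgroup $S_0$ of $S$, with quotient $\Delta=S/S_0$,
\item a closed normal subgroup $K$ of $S$ contained in $S_0$.
\end{itemize}
We also fix a sequence $x_1,x_2,\ldots$ which converges to $1$ and generates $S_0$, such that the $x_i$ lying in $K$ generate $K$. To obtain it, take a chain $S_0=U_1\supseteq U_2\supseteq\cdots$ of open normal subgroups with trivial intersection. Then list, for $j=1,2,\ldots$, coset representatives for $U_j/U_{j+1}$ and for $(K\cap U_j)/(K\cap U_{j+1})$. We allow $x_i=1$.

Let $\Lambda=\F_p[[S]]$, with augmentation ideal $\Lambda^+$, and let $J_i$ be the closed two-sided ideal generated by $x_i-1$.

\begin{defi}
Put $\tau_i=5i+7$ and $\Lambda_0=\Lambda$. For $n\ge1$, let $\Lambda_n$ be the closure of the sum of all products $J_{i_1}\cdots J_{i_k}$ with $\tau_{i_1}+\cdots+\tau_{i_k}\ge n$.
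\end{defi}

Clearly $\Lambda_m\Lambda_n\subseteq\Lambda_{m+n}$, and $\Lambda_1$ is the kernel of $\Lambda\to\F_p[\Delta]$.

\begin{lemm}
The ideals $\Lambda_n$ are open and form a neighborhood basis of $0$.
\end{lemm}
\begin{proof}
Let $S'$ be the quotient of $S$ by the closed normal subgroup generated by the $x_i$ with $\tau_i\ge n$. The image $S_0'$ of $S_0$ is a finitely generated open normal pro-$p$-subgroup of $S'$. Since $\Lambda_1^n\subseteq\Lambda_n$, the ring $\Lambda/\Lambda_n$ is a quotient of $\F_p[[S']]/I_{S_0'}^n\F_p[[S']]$, which is finite.

Now let $U$ be an open normal subgroup of $S$. There are $c,i_0\ge1$ such that $\Lambda_1^c$ and all $J_i$ with $i>i_0$ map to zero in $\F_p[S/U]$. Then $\Lambda_n$ maps to zero for $n\ge c\tau_{i_0}$.
\end{proof}

Choose a set $\BB\subseteq\Lambda^+$ consisting of lifts of a basis of $\Lambda^+/\Lambda_1$, which are given weight $0$, and, for each $n\ge1$, of lifts of a basis of $\Lambda_n/\Lambda_{n+1}$, which are given weight $n$. Then $\{1\}\cup\BB$ is a topological basis of $\Lambda$.

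We adjoin two indeterminates $A,B$ which commute neither with each other nor with $\Lambda$. That is, we form the profinite algebra
\[
\A=\prod_{k\ge0}\ \prod_{Z_1,\ldots,Z_k\in\{A,B\}}\Lambda Z_1\Lambda\cdots Z_k\Lambda .
\]
Each factor is a copy of the completed tensor power $\Lambda^{\cotimes(k+1)}$ over $\F_p$, and the product is given by concatenation and multiplication in $\Lambda$.

\begin{defi}
A \emph{word} is a finite, possibly empty string of letters from $\{A,B\}\cup\BB$ in which no two letters from $\BB$ are adjacent. Its \emph{weight} $\wt$ is the sum of the weights of its letters, where $\wt A=\wt B=1$.
\end{defi}

The elements of $\A$ are the formal sums $\sum_w c_ww$ over all words, with $c_w\in\F_p$. The empty word is the identity. There are only finitely many words of each weight. Let $\A_n$ consist of the sums involving only words of weight $\ge n$. These are open ideals which form a neighborhood basis of $0$, and
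\[
\A_m\A_n\subseteq\A_{m+n},\qquad \A/\A_1=\F_p[\Delta].
\]
In particular, $1+\A_1$ is a normal pro-$p$-subgroup of $\A^\times$. We put
\[
a=1+A,\qquad b=1+B,
\]
and let $E$ be the closed subgroup of $\A^\times$ generated by $S$, $a$ and $b$.

\begin{lemm}\label{universal}\quad
\begin{itemize}
\item[\rm(i)] Let $S\to H$ be a homomorphism to a finite group, and let $h_a,h_b$ lie in a normal $p$-subgroup of $H$. Then $S\to H$ extends uniquely to an algebra homomorphism $\A\to\F_p[H]$ with $a\mapsto h_a$ and $b\mapsto h_b$.
\item[\rm(ii)] The inclusion $E\subseteq\A^\times$ induces an isomorphism $\F_p[[E]]\cong\A$.
\end{itemize}
\end{lemm}
\begin{proof}
Substituting $h_a-1$ and $h_b-1$ for $A$ and $B$ defines a continuous map on each factor $\Lambda Z_1\Lambda\cdots Z_k\Lambda$. It vanishes for large $k$, because $h_a-1$ and $h_b-1$ lie in a nilpotent ideal. This gives (i), uniqueness being clear.

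The elements $a,b$ lie in the normal pro-$p$-subgroup $E\cap(1+\A_1)$ of $E$. So (i) applies to the finite quotients of $E$ and yields a homomorphism $\A\to\F_p[[E]]$. It is inverse to the map in (ii), since both algebras are generated by $S$, $a$ and $b$.
\end{proof}

\section{Relators with combinatorially free high terms}

For $m\in\N=\{1,2,\ldots\}$ we define elements $c_m,z_m\in E$ and a word $\mu_m$ by
\[
c_1=[a,b],\qquad c_{m+1}=[c_m,b],\qquad z_m=[[a,c_m],c_1],\qquad \mu_m=A^2B^mAB.
\]
Thus $z_m$ is an iterated commutator of length $m+4=\wt\mu_m$. Fix a total order on the letters with $B<A$, and order words of equal length lexicographically. The \emph{high term} of a homogeneous polynomial in $A,B$ is its greatest monomial.

\begin{lemm}\label{markers}\quad
\begin{itemize}
\item[\rm(i)] Modulo $\A_{m+5}$, the element $z_m-1$ is congruent to a homogeneous polynomial in $A,B$ whose high term is $\mu_m$, with coefficient $1$.
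\item[\rm(ii)] In any word, two different occurrences of words from $\{\mu_m\mid m\in\N\}$ are disjoint.
\end{itemize}
\end{lemm}
\begin{proof}
Let $g=1+U+\cdots$ and $h=1+V+\cdots$ be power series in $A,B$, where $U,V$ are homogeneous of positive degree and dots stand for terms of higher degree. Then $[g,h]=1+(UV-VU)+\cdots$. The high term of $UV$ is the product of the high terms of $U$ and $V$. We find successively the high terms $AB^m$ for $c_m$, $A^2B^m$ for $[a,c_m]$, and $A^2B^mAB$ for $z_m$, each with coefficient $1$. This proves (i).

Suppose that an occurrence of $\mu_{m'}$ begins inside an occurrence of $\mu_m$. It cannot begin at the last letter, which is $B$, so its initial segment $A^2$ lies in $\mu_m$. But $A^2$ occurs in $\mu_m$ only at the beginning. Hence both occurrences begin at the same place, and the position of the next letter $A$ gives $m=m'$.
\end{proof}

In Anick's terminology, (ii) says that the $\mu_m$ are combinatorially free.

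\begin{defi}
A family $\RR=(r_m)_{m\in D}$ of elements of $E$, where $D\subseteq\N$, is \emph{admissible} if $r_m\equiv z_m \bmod \A_{m+5}$ for all $m\in D$.
\end{defi}

For the rest of this section let $\RR$ be admissible. Put
\[
\rho_m=r_m-1\quad(m\in D),\qquad\qquad \rho_m=z_m-1\quad(m\notin D).
\]
Let $R$ be the closed normal subgroup of $E$ generated by $\RR$, and let $\Gamma=E/R$. By \ref{universal} we have
\[
\Omega:=\F_p[[\Gamma]]=\A/\rr,
\]
where $\rr$ is the closed two-sided ideal generated by the $\rho_m$ with $m\in D$. We write $\Omega_n$ for the image of $\A_n$ in $\Omega$ and $I$ for the augmentation ideal of $\A=\F_p[[E]]$. The ideal $I$ consists of the sums of non-empty words. By $\rr I$ we mean the closure of the product.

By \ref{markers}(ii), every word has a unique factorization $w=u_0\mu_{m_1}u_1\cdots\mu_{m_k}u_k$ in which no $u_j$ contains any $\mu_m$, $m\in\N$. We put
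\[
\theta(w)=u_0\rho_{m_1}u_1\cdots\rho_{m_k}u_k\in\A .
\]
The uniqueness of the factorization gives
\begin{equation}\label{product}
\theta(u)\,\rho_m\,\theta(u')=\theta(u\mu_mu')
\end{equation}
for all words $u,u'$ and all $m\in\N$.

We call a word \emph{reduced} if it contains no $\mu_m$ with $m\in D$. A family $(e_w)$ in $\A$ or $\Omega$, indexed by a set of words, is an \emph{adapted basis} if every element is uniquely a sum $\sum c_we_w$, and this sum lies in the $n$-th step of the filtration if and only if $c_w=0$ whenever $\wt w<n$.

\begin{prop}\label{basis}\quad
\begin{itemize}
\item[\rm(i)] The $\theta(w)$, for all words $w$, form an adapted basis of $\A$.
\item[\rm(ii)] The images of the $\theta(w)$ with $w$ reduced form an adapted basis of $\Omega$. In particular, $S\to\Gamma$ is injective.
\item[\rm(iii)] The map $\prod_{m\in D}\Omega\to\rr/\rr I$, $(f_m)\mapsto\sum f_m\rho_m$, is an isomorphism of left $\Omega$-modules.
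\end{itemize}
\end{prop}
\begin{proof}
Let $\wt w=n$. By \ref{markers}(i), the difference $\theta(w)-w$ is congruent modulo $\A_{n+1}$ to a linear combination of words which have the same length and weight as $w$ and are smaller than $w$. So $\theta$ induces a unitriangular endomorphism of the finite-dimensional space $\A_n/\A_{n+1}$. Since $\A$ is complete, (i) follows.

By (i), the ideal $\rr$ is the closed span of the products $\theta(u)\rho_m\theta(u')$ with $m\in D$. By \eqref{product} these are exactly the $\theta(w)$ with $w$ not reduced. This gives the first statement of (ii). The elements of $\{1\}\cup\BB$ are reduced words fixed by $\theta$, so $\Lambda\to\Omega$ is injective.

The ideal $I$ is the closed span of the $\theta(u')$ with $u'$ non-empty. Hence $\rr I$ is the closed span of the $\theta(u\mu_mu')$ with $m\in D$ and $u'$ non-empty. The remaining non-reduced words are the $u\mu_m$ with $u$ reduced and $m\in D$. So the corresponding elements $\theta(u)\rho_m$ form a topological basis of $\rr/\rr I$. Together with (ii), this proves (iii).
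\end{proof}

From now on we regard $S$ as a closed subgroup of $\Gamma$.

\begin{coro}\label{cohomology}
For every discrete $\F_p[\Gamma]$-module $M$ and every $q\ge3$ we have $H^q(\Gamma,M)\cong H^q(S,M)$.
\end{coro}
\begin{proof}
We use the homological algebra of profinite modules, cf.\ \cite{RZ}, Ch.~5 and 6. The algebra $\A$ is a free profinite right $\Lambda$-module on the words which do not end in a letter from $\BB$. Sorting the non-empty words by their last letter, we therefore get an isomorphism of left $\A$-modules
\[
I\cong\A A\oplus\A B\oplus(\A\cotimes_\Lambda\Lambda^+),
\]
where the first two summands are free of rank one. Let $\Omega^+=I/\rr$ be the augmentation ideal of $\Omega$. By \ref{basis}(iii), the exact sequence $0\to\rr/\rr I\to I/\rr I\to\Omega^+\to0$ becomes
\[
0\longrightarrow\prod_{m\in D}\Omega\longrightarrow\Omega^2\oplus(\Omega\cotimes_\Lambda\Lambda^+)\longrightarrow\Omega^+\longrightarrow0 .
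\]
The first term is projective. Moreover, $\Omega$ is projective over $\Lambda$, because $S$ is a closed subgroup of $\Gamma$. For $q\ge3$ it follows that
\begin{align*}
H^q(\Gamma,M)&\cong\Ext^{q-1}_\Omega(\Omega^+,M)\cong\Ext^{q-1}_\Omega(\Omega\cotimes_\Lambda\Lambda^+,M)\\
&\cong\Ext^{q-1}_\Lambda(\Lambda^+,M)\cong H^q(S,M).\qedhere
\end{align*}
\end{proof}

\begin{rema}
If $S=1$ and $D$ is finite, then $\Gamma$ is a mild pro-$p$-group by Anick's criterion. In this case \ref{basis} and \ref{cohomology} are known properties of mild groups, see \cite{La}, \cite{Fo} and \cite{Ga}.
\end{rema}

The $z_m$ with $m\notin D$ behave like free variables in the following sense. For an element $f=\sum_\gamma c_\gamma\gamma$ of the abstract group algebra $\F_p[\Gamma]\subseteq\Omega$ and for $\omega\in\Omega$, put
\[
f*\omega=\sum_\gamma c_\gamma\,\gamma\omega\gamma^{-1}.
\]

\begin{lemm}\label{independence}
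Let $n\ge1$, let $m_1,\ldots,m_k\ge n$ be distinct integers not in $D$, and let $f_1,\ldots,f_k\in\F_p[\Gamma]$. Assume that
\[
f_1*\rho_{m_1}+\cdots+f_k*\rho_{m_k}\in\Omega_l,\qquad l=n+4+\max_j m_j .
\]
Then $f_j\in\Omega_n$ for all $j$.
\end{lemm}
\begin{proof}
For $\gamma\in\Gamma$ write $\gamma=\sum_u\gamma_u\theta(u)$ and $\gamma^{-1}=\sum_{u'}\gamma'_{u'}\theta(u')$ in the basis of \ref{basis}(ii). The coefficient of the empty word in $\gamma^{-1}$ is its augmentation, which is $1$. For $m\notin D$, equation \eqref{product} gives
\[
\gamma\rho_m\gamma^{-1}=\sum_{u,u'}\gamma_u\gamma'_{u'}\,\theta(u\mu_mu'),
\]
and all the words $u\mu_mu'$ are reduced.

Let $v$ be a reduced word of weight $<n$. It contains none of $\mu_{m_1},\ldots,\mu_{m_k}$. So by \ref{markers}(ii), an equality $v\mu_{m_j}=u\mu_{m_i}u'$ forces $i=j$, $u=v$ and $u'=1$. Hence the coefficient of $\theta(v\mu_{m_j})$ in $\sum_if_i*\rho_{m_i}$ equals the coefficient of $\theta(v)$ in $f_j$. The former vanishes because $\wt(v\mu_{m_j})<l$.
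\end{proof}

\section{A pro-$p$ version of the Rips construction}

Setting $A=B=0$ defines a retraction $E\to S$. Let $P\subseteq E$ be the preimage of $K$. It is contained in $1+\A_1$, so it is a closed normal pro-$p$-subgroup of $E$. It is generated by $K$ and the $S$-conjugates of $a$ and $b$. Indeed, these elements generate a normal subgroup $P'\subseteq P$ with $E=P'S$, and $P\cap S=K$.

Choose a transversal for $S/S_0$ containing $1$. Let $X\subseteq P$ be the finite set of all $\delta a\delta^{-1}$ and $\delta b\delta^{-1}$ with $\delta$ in this transversal.

\begin{defi}\label{system}
Let $\RR_0$ be the family consisting of the following elements, for all $i\ge1$:
\[
r_{5i}=z_{5i}\,[x_i,a]^{-1},\qquad r_{5i+1}=z_{5i+1}\,[x_i,b]^{-1},
\]
and, in case $x_i\in K$, also
\[
r_{5i+2}=z_{5i+2}\,x_i^{-1}.
\]
A \emph{Rips family} is an admissible family obtained from $\RR_0$ by adding elements $r_m\in P$ for some set of indices $m\equiv3,4\bmod5$.
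\end{defi}

Since $x_i\equiv1\bmod\A_{5i+7}$, the family $\RR_0$ is admissible. This is the reason for our choice of the weights $\tau_i$. All members of a Rips family lie in $P$, so that
\[
G=P/R
\]
is a closed normal pro-$p$-subgroup of $\Gamma=E/R$. We denote elements of $E$ and their images in $\Gamma$ by the same letters.

\begin{prop}\label{rips}
For every Rips family the following holds:
\begin{itemize}
\item[\rm(i)] $\Gamma=GS$ and $G\cap S=K$. Thus $\Gamma/G=S/K$, and $\Gamma$ maps onto $\Delta$ with kernel $\Gamma_0=GS_0$.
\item[\rm(ii)] The set $X$ is a minimal generating set of $G$, of cardinality $2|\Delta|$. The group $\Gamma$ permutes its image in $G/\Phi(G)$, and $\Gamma_0$ acts trivially on $G/\Phi(G)$.
\item[\rm(iii)] $H^q(G,\F_p)\cong H^q(K,\F_p)$ for all $q\ge3$.
\end{itemize}
\end{prop}
\begin{proof}
We have $\Gamma/G=E/P=S/K$, and the composite $S\to\Gamma\to S/K$ is the canonical projection. This is (i).

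Let $V=G/\Phi(G)$. The $z_m$ are commutators in $G$, so they vanish in $V$. The relators $r_{5i+2}$ show that $K$ has trivial image in $V$. The relators $r_{5i}$ and $r_{5i+1}$ show that every $x_i$, and hence all of $S_0$, fixes the images of $a$ and $b$ in $V$. So the $S$-orbits of these two images make up the image of $X$. It follows that $X$ generates $V$, and hence $G$. Since $S_0$ is normal in $S$, it fixes every element of these orbits, so $\Gamma_0$ acts trivially on $V$.

To see that $X$ is minimal, let $H=\F_p[\Delta]^2\rtimes\Delta$. By \ref{universal}(i) there is a homomorphism $E\to H$ which extends $S\to\Delta$ and sends $a,b$ to the standard generators of the module $\F_p[\Delta]^2$. It maps $X$ to an $\F_p$-basis of this module. We claim that it kills $E\cap(1+\A_2)$. Let $\mathfrak{a}$ be the kernel of $\F_p[H]\to\F_p[\Delta]$. The map $\A\to\F_p[H]$ kills $\Lambda_1$, so it maps $\A_2$ into $\mathfrak{a}^2$. Furthermore, $H\cap(1+\mathfrak{a}^2)$ is the Frattini subgroup of $\F_p[\Delta]^2$, which is trivial. This proves the claim. All $r_m$ lie in $1+\A_2$, so the homomorphism factors through $\Gamma$. It maps $G$ onto $\F_p[\Delta]^2$, which completes (ii).

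The module $M$ of continuous functions $\Gamma/G=S/K\to\F_p$ is coinduced from the trivial $G$-module as a $\Gamma$-module, and from the trivial $K$-module as an $S$-module. So (iii) follows from \ref{cohomology} and Shapiro's lemma.
\end{proof}

\begin{prop}\label{centralizer}
If $\N\setminus D$ is infinite, then the centralizer of $G$ in $\Gamma$ is trivial.
\end{prop}
\begin{proof}
Suppose that $\gamma$ centralizes $G$. Given $n\ge1$, choose $m\ge n$ not in $D$. Since $z_m\in G$, we have $(\gamma-1)*\rho_m=0$. By \ref{independence} it follows that $\gamma-1\in\Omega_n$. As $n$ is arbitrary, $\gamma=1$.
\end{proof}

\section{Test relators and inner automorphisms}

We need the following standard fact.

\begin{lemm}\label{congruent}
Let $\varphi,\psi\colon G\to G'$ be homomorphisms of finitely generated pro-$p$-groups which agree modulo $G'_{(e+1)}$ on a generating set, where $e\ge1$. Then $\varphi(g)\equiv\psi(g)\bmod G'_{(s+e)}$ for all $s\ge1$ and all $g\in G_{(s)}$.
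\end{lemm}
\begin{proof}
Extend $\varphi$ and $\psi$ to the completed group algebras. They induce the same homomorphism to $\F_p[[G']]/I_{G'}^{e+1}$, so $\varphi-\psi$ maps $I_G$ into $I_{G'}^{e+1}$. Changing one factor of a product at a time, we see that it maps $I_G^s$ into $I_{G'}^{s+e}$. Apply this to $g-1$.
\end{proof}

For $k\ge1$ put $N_k=E\cap(1+\A_k)$. These are open normal subgroups of $E$ with trivial intersection, and $N_1$ is the kernel of $E\to\Delta$. By \ref{universal}(ii) we can fix integers $n_k\ge1$ such that
\begin{equation}\label{nk}
\A_{n_k}\ \text{maps to zero in}\ \F_p[E/N_k].
\end{equation}
Note that $n_k$ does not depend on a Rips family. Given such a family, we write $\overline N_k$ for the image of $N_k$ in $\Gamma$.

\begin{defi}
Let $m\equiv3\bmod5$. The \emph{test relators of index $m$} are the elements
\[
z_m,\qquad z_{m+1},\qquad gz_mg^{-1}z_{m+1}\quad(g\in X\cup\{1\})
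\]
of $P$.
\end{defi}

Since $X\subseteq1+\A_1$, each test relator other than $z_{m+1}$ is congruent to $z_m$ modulo $\A_{m+5}$. So if $m,m+1\notin D$, any one test relator can be added to a Rips family, as $r_m$ or as $r_{m+1}$, and the result is again a Rips family.

For $t\in G$, let $\ncl{t}\subseteq G$ be the closed normal subgroup of $\Gamma$ generated by $t$.

\begin{theo}\label{test}
Let $\RR$ be a Rips family, let $k\ge1$ and put $n=n_k$. Let $m\equiv3\bmod5$ satisfy $m\ge n$ and $m,m+1\notin D$, and put $s=m+4$. Assume that $\alpha\in\Aut(G)$ satisfies
\[
\alpha(t)\in\ncl{t}\,G_{(s+n+1)}
\]
for every test relator $t$ of index $m$. Then there exists $\gamma\in\Gamma$ such that
\[
\alpha(g)\equiv\gamma g\gamma^{-1}\bmod\overline N_k\qquad\text{for all }g\in G.
\]
\end{theo}
\begin{proof}
Since $s\ge n+1$, the quotient
\[
M=G_{(s)}/G_{(s+n+1)}
\]
is a finite elementary abelian $p$-group. We write it additively and regard it as an $\F_p[\Gamma]$-module via conjugation. From $G\subseteq1+\Omega_1$ we get $G_{(j)}\subseteq1+\Omega_j$ for all $j$. Hence $g\mapsto g-1$ induces an additive map
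\[
M\longrightarrow\Omega/\Omega_{s+n+1}
\]
which commutes with conjugation by $\Gamma$.

The elements $z_m$ and $z_{m+1}$ are iterated commutators of length $s$ and $s+1$ in $a,b\in G$. So they define classes $y,y'\in M$, which are mapped to $\rho_m$ and $\rho_{m+1}$. Since $s+n+1=n+4+(m+1)$, Lemma \ref{independence} shows that for $h,h'\in\F_p[\Gamma]$
\begin{equation}\label{free}
hy+h'y'=0\ \text{in}\ M\quad\Longrightarrow\quad h,h'\in\Omega_n .
\end{equation}

The image of $\ncl{t}$ in $M$ is the submodule generated by the class of $t$. By assumption there are therefore $f,f',f_g\in\F_p[\Gamma]$ with
\[
\alpha(y)=fy,\qquad\alpha(y')=f'y',\qquad\alpha(gy+y')=f_g(gy+y')
\]
for $g\in X\cup\{1\}$. On the other hand, $\alpha(gy+y')=\alpha(g)fy+f'y'$. By \eqref{free} we obtain
\[
\alpha(g)f\equiv f_g\,g,\qquad f'\equiv f_g\qquad\bmod\Omega_n .
\]
The case $g=1$ gives $f\equiv f'$. Hence $\alpha(g)f\equiv fg\bmod\Omega_n$ for all $g\in X$. Let $\overline f$ be the image of $f$ in $\F_p[\Gamma/\overline N_k]$. By \eqref{nk}, and because $X$ generates $G$, we conclude that
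\begin{equation}\label{intertwine}
\alpha(g)\,\overline f\,g^{-1}=\overline f\qquad\text{for all }g\in G .
\end{equation}

We claim that $f$ has non-zero image in $\F_p[\Delta]$. By \ref{rips}(ii) and by \ref{congruent} with $e=1$, the group $\Gamma$ acts on $G_{(s)}/G_{(s+1)}$ through $\Delta$. If the image of $f$ were zero, we would get $\alpha(z_m)\in G_{(s+1)}$, and hence $z_m\in G_{(s+1)}$. Then $\rho_m\in\Omega_{s+1}$. This contradicts \ref{basis}(ii), since $\rho_m=\theta(\mu_m)$ and $\mu_m$ is a reduced word of weight $s$.

By the claim, the map $\Gamma/\overline N_k\to\Delta$ has a fiber $C$ on which the coefficients of $\overline f$ have non-zero sum. Since $G\subseteq\Gamma_0$, the rule
\[
(g,\gamma)\longmapsto\alpha(g)\,\gamma\,g^{-1}
\]
defines a continuous action of the pro-$p$-group $G$ on the finite set $C$. By \eqref{intertwine}, the coefficients of $\overline f$ are constant on each orbit. An orbit with more than one element has cardinality divisible by $p$, so it contributes zero to the sum. Hence there is a fixed point, and any of its lifts $\gamma\in\Gamma$ has the required property.
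\end{proof}

\section{Outer automorphism groups and complete pro-$p$-groups}

\begin{theo}\label{main}
Let $S$ be a countably based profinite group, $S_0$ an open normal pro-$p$-subgroup of $S$, and $K\subseteq S_0$ a closed normal subgroup of $S$. Then there exist a profinite group $\Gamma$ containing $S$ as a closed subgroup and a closed normal pro-$p$-subgroup $G$ of $\Gamma$ with the following properties:
\begin{itemize}
\item[\rm(i)] $\Gamma=GS$ and $G\cap S=K$.
\item[\rm(ii)] The minimal number of generators of $G$ is $2\,[S:S_0]$.
\item[\rm(iii)] Conjugation induces an isomorphism of profinite groups $\Gamma\cong\Aut(G)$. In particular, $Z(G)=1$ and $\Out(G)\cong S/K$.
\item[\rm(iv)] $\cd G=\max(2,\cd K)$.
\end{itemize}
\end{theo}
\begin{proof}
Let $F\subseteq P$ be the closed subgroup generated by $X$. It is a finitely generated pro-$p$-group. By \ref{rips}(ii) it maps onto the group $G$ of every Rips family. The test relators of index $m$ lie in $F_{(m+4)}$.

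A \emph{type} is a pair $(k,\xi)$ consisting of an integer $k\ge1$ and a map
\[
\xi\colon X\longrightarrow F/F_{(n_k+2)}.
\]
We say that an automorphism $\alpha$ of a quotient $H$ of $F$ \emph{has type $(k,\xi)$} if $\alpha(x)\equiv\xi(x)\bmod H_{(n_k+2)}$ for all $x\in X$. For each $k$, every automorphism of $H$ has type $(k,\xi)$ for some $\xi$. There are countably many types, and we enumerate them by $\nu=1,2,\ldots$

\medskip
\emph{Construction.} We construct Rips families $\RR_0\subseteq\RR_1\subseteq\cdots$ and integers $1=j_0\le j_1\le\cdots$. The family $\RR_\nu$ will arise from $\RR_{\nu-1}$ by adding at most one relator, which lies in $F_{(j_{\nu-1})}$. We write $G^\nu\subseteq\Gamma^\nu$ for the groups defined by $\RR_\nu$.

Suppose that $\RR_{\nu-1}$ and $j_{\nu-1}$ are given. Let $(k,\xi)$ be the $\nu$-th type, and put $n=n_k$ and $H=G^{\nu-1}$. Choose $m\equiv3\bmod5$ with $m\ge\max(n,j_{\nu-1})$, greater than the values of $m$ chosen in all earlier steps. Then neither $m$ nor $m+1$ is an index of $\RR_{\nu-1}$. Put $s=m+4$. There are three cases.

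\begin{itemize}
\item[(a)] \emph{$H$ has no automorphism of type $(k,\xi)$.} The sets of automorphisms of type $(k,\xi)$ of the groups $H/H_{(j)}$, $j\ge n+2$, form an inverse system of finite sets with empty limit. So one of them is empty, say for $j$. We put $\RR_\nu=\RR_{\nu-1}$ and $j_\nu=\max(j,j_{\nu-1})$.

\item[(b)] \emph{Some automorphism $\alpha$ of $H$ of type $(k,\xi)$ satisfies the hypothesis of \ref{test} for the index $m$.} We put $\RR_\nu=\RR_{\nu-1}$ and $j_\nu=j_{\nu-1}$.

\item[(c)] \emph{Neither {\rm(a)} nor {\rm(b)} holds.} Choose an automorphism $\alpha$ of $H$ of type $(k,\xi)$ and a test relator $t$ of index $m$ such that
\begin{equation}\label{failure}
\alpha(t)\notin\ncl{t}\,H_{(s+n+1)},
\end{equation}
where the normal closure is taken in $\Gamma^{\nu-1}$. We obtain $\RR_\nu$ by adding $t$ to $\RR_{\nu-1}$, and put $j_\nu=s+n+1$.
\end{itemize}

The union $\RR$ of the $\RR_\nu$ is a Rips family. Let $G\subseteq\Gamma$ be the groups it defines. Statements (i) and (ii) hold by \ref{rips}.

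The relators added after step $\nu$ lie in $F_{(j_\nu)}$, and $(G^\nu)_{(j_\nu)}$ is normal in $\Gamma^\nu$. Hence the projection $G^\nu\to G$ induces isomorphisms
\begin{equation}\label{stable}
G^\nu/(G^\nu)_{(j)}\cong G/G_{(j)}\qquad\text{for all }j\le j_\nu .
\end{equation}

\medskip
\emph{Injectivity of $\Gamma\to\Aut(G)$.} For each $m\equiv3\bmod5$, at most one of $m$ and $m+1$ is an index of $\RR$. So \ref{centralizer} applies.

\medskip
\emph{Surjectivity of $\Gamma\to\Aut(G)$.} Let $\beta\in\Aut(G)$ and $k\ge1$. We claim that the closed set
\[
Y_k=\{\gamma\in\Gamma\mid\beta(x)\equiv\gamma x\gamma^{-1}\bmod\overline N_k\ \text{for all }x\in X\}
\]
is non-empty. Choose $\xi$ such that $\beta$ has type $(k,\xi)$, and consider the step $\nu$ at which this type was treated. We keep the notation of that step, and let $\pi\colon H\to G$ be the projection.

Case (a) did not occur. Otherwise, by \eqref{stable}, $\beta$ would induce an automorphism of type $(k,\xi)$ of $H/H_{(j)}$, contrary to the choice of $j$.

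So an automorphism $\alpha$ of $H$ of type $(k,\xi)$ is given by (b) or (c). Since $\alpha$ and $\beta$ have the same type,
\begin{equation}\label{sametype}
\pi(\alpha(x))\equiv\beta(\pi(x))\bmod G_{(n+2)}\qquad\text{for all }x\in X .
\end{equation}

Suppose that case (c) occurred. Then $\pi(t)=1$ and $t\in H_{(s)}$. Applying \ref{congruent} to $\pi\circ\alpha$ and $\beta\circ\pi$ with $e=n+1$, we get $\pi(\alpha(t))\in G_{(s+n+1)}$. We have $G^\nu=H/\ncl{t}$ and $j_\nu=s+n+1$. So by \eqref{stable} the preimage of $G_{(s+n+1)}$ in $H$ is $\ncl{t}H_{(s+n+1)}$. This contradicts \eqref{failure}.

Thus case (b) occurred. By \ref{test}, $\alpha$ agrees modulo the image of $N_k$ with conjugation by an element of $\Gamma^{\nu-1}$. By \eqref{nk} we have $G_{(n+2)}\subseteq\Gamma\cap(1+\Omega_n)\subseteq\overline N_k$. Hence \eqref{sametype} shows that the image of this element in $\Gamma$ lies in $Y_k$. This proves the claim.

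The sets $Y_k$ are decreasing, so by compactness they have a common element $\gamma$. The $\overline N_k$ have trivial intersection and $X$ generates $G$. Hence $\beta$ is conjugation by $\gamma$.

The map $\Gamma\to\Aut(G)$ is thus a continuous bijective homomorphism of profinite groups. It maps $G$ onto the group of inner automorphisms, and (iii) follows.

\medskip
\emph{Cohomological dimension.} By \ref{rips}(iii) we have $\cd G\le\max(2,\cd K)$. Since $K\subseteq G$, also $\cd G\ge\cd K$. It remains to see that $G$ is not free. If it were, the minimal generating set $X$ would be a basis, and there would be an automorphism with $a\mapsto ab$. This is impossible, because by (iii) and \ref{rips}(ii) every automorphism permutes the image of $X$ in $G/\Phi(G)$. Hence $\cd G\ge2$, which proves (iv).
\end{proof}

\begin{coro}\label{realization}
A profinite group $Q$ is isomorphic to $\Out(G)$ for some finitely generated pro-$p$-group $G$ if and only if $Q$ is countably based and virtually pro-$p$. In this case $G$ can be chosen such that $Z(G)=1$, $\cd G=2$ and $\Aut(G)\cong G\rtimes Q$. If $Q$ is a pro-$p$-group, then $G$ can moreover be chosen to have two generators.
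\end{coro}
\begin{proof}
Let $G$ be a finitely generated pro-$p$-group. Then $\Aut(G)$ is the inverse limit of the finite groups $\Aut(G/G_{(j)})$, and the kernel of $\Aut(G)\to\Aut(G/\Phi(G))$ is an open pro-$p$-subgroup, cf.\ \cite{DDMS}, Ch.~5. So the conditions are necessary.

Conversely, apply \ref{main} with $S=Q$, $K=1$ and any open normal pro-$p$-subgroup $S_0$ of $Q$. If $Q$ is a pro-$p$-group, take $S_0=Q$.
\end{proof}

\begin{coro}\label{embedding}
Every countably based pro-$p$-group $K$ is a closed subgroup of a complete two-generator pro-$p$-group $G$ with $\cd G=\max(2,\cd K)$.
\end{coro}
\begin{proof}
Apply \ref{main} with $S=S_0=K$. Then $\Gamma=G$.
\end{proof}

\end{document}
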